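# Exact threshold of the Bragg response of an impurity in a Bose-Einstein condensate at arbitrary polaronic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy edge of the zero-temperature Bragg spectrum of the Fröhlich polaron formed by an impurity in a Bose-Einstein condensate. The derivation is rigorous, uses no cutoff or model system, and holds for every coupling strength and mass ratio. At nonzero momentum exchange there is no weight at zero frequency, contrary to the memory function result. If the recoiling polaron satisfies Landau's criterion, the spectrum starts with a sharp line at the recoil energy. The weight just above this line is given in closed form by the weight of the line and the polaron velocity. The result is uniform down to zero momentum exchange, so it also fixes the low-frequency optical absorption in terms of the exact effective mass. The main tool is a Poincaré inequality for a dressed phonon annihilation operator.

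## I. Introduction

Polarons in Bose-Einstein condensates (BECs) have been observed by radio-frequency spectroscopy [1,2], and impurities with a controlled momentum are now being studied [3]. A review is given in Ref. [4]. Bragg spectroscopy is a natural probe of a moving polaron, because it transfers a chosen energy and momentum. For the solid state polaron the corresponding probe is optical absorption, which was calculated from Feynman's model system [5] in Refs. [6,7].

We use the Fröhlich Hamiltonian of the BEC-impurity system, with $\hbar=m_I=1$. At total momentum $P$ it acts on the phonon Fock space as

$$H_\Lambda(P)=\tfrac12(P-P_f)^2+\int d^3q\,\omega_q\,a^\dagger(q)a(q)-\int_{|q|<\Lambda}d^3q\,v(q)\,[a(q)+a^\dagger(q)],\tag{1}$$

where $P_f$ is the phonon momentum and

$$\omega_q=c|q|\sqrt{1+\xi^2q^2/2},\qquad v(q)^2=\frac{\lambda c\,q^2}{\omega_q},\qquad \lambda=\frac{\alpha}{16\sqrt2\,\pi^2m_r^2}.\tag{2}$$

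Here $\xi$ is the healing length, $c=1/(\sqrt2m_B\xi)$ the speed of sound, $m_r$ the reduced mass and $\alpha=a_{IB}^2/(a_{BB}\xi)$ the coupling parameter. We choose $v>0$. After subtraction of a constant, (1) has a limit $H(P)$ as $\Lambda\to\infty$ [8]. Its lowest energy is denoted by $E(P)$ and its ground state by $\psi_P$.

A Bragg pulse shifts the total momentum by $k$ and leaves the phonon state in the impurity frame unchanged. For a polaron at rest and $\omega>0$, the response is therefore $\mathrm{Im}\,\chi(\omega,k)=\pi S(k,\omega)$, with

$$S(k,\omega)=\langle\psi_0,\delta(\omega-H(k)+E(0))\,\psi_0\rangle .\tag{3}$$

Casteels, Tempere and Devreese [9] calculated $\chi$ by inserting Feynman's model system in the Mori-Zwanzig formalism. Their spectrum has a delta peak at $\omega=0$ for each $k$. The approach was later extended to many impurities at weak coupling [10] and to reduced dimensions [11]. Shashi *et al.* [12] obtained radio-frequency spectra from a coherent state ansatz, which is exact for an immobile impurity. The emission of soft quanta by an accelerated particle is a classical subject [13,14], and has been treated at tree level for a perturber in a superfluid [15].

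On the rigorous side, Hinrichs and Lampart [16] proved that $\psi_P$ exists for $|P|<c$ at every coupling. Smoothness of the energy or ground state in related massless models has been proved for small coupling [17,18]. We know of no result that determines the spectrum (3) above its lowest point at arbitrary coupling.

Let $\mathcal M$ be the set of momenta that satisfy Landau's criterion strictly:

$$\mathcal M=\{P:s(P)<c\},\qquad s(P)=\sup_{q\ne0}\frac{E(P)-E(P-q)}{|q|}.\tag{4}$$

This set is open and contains $|P|<c$. We prove the following.

**Theorem.** *Let $\alpha>0$ and $m_B>0$ be arbitrary.*

*(i) For every $k\neq0$, $S(k,\omega)$ vanishes below $\Delta_k=E(k)-E(0)$, and $\Delta_k>0$. The energy is twice continuously differentiable on $\mathcal M$. The effective mass $m^*=1/E''(0)$ obeys*

$$1\le m^*\le1+M,\qquad M=\frac{\alpha m_B^3}{3\sqrt2\,m_r^2}.\tag{5}$$

*(ii) For $k\in\mathcal M$, $S$ contains the line $Z_k\,\delta(\omega-\Delta_k)$ with $Z_k>0$. Moreover $Z_k=1-O(k^2)$.*

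*(iii) Let $\eta_k=|\nabla E(k)|/c$. As $\delta\downarrow0$,*

$$\int_{(\Delta_k,\,\Delta_k+\delta]}S(k,\omega)\,d\omega=\big[Z_k\,\Gamma(\eta_k)+k^2\,o(1)\big]\,\delta^2,\tag{6}$$

*where $o(1)$ is uniform on compact subsets of $\mathcal M$, including neighborhoods of $k=0$, and*

$$\Gamma(\eta)=\Gamma_0\,\frac{\eta^2(1+3\eta^2)}{(1-\eta^2)^3},\qquad\Gamma_0=\frac{\alpha}{24\sqrt2\,\pi\,m_r^2c^4}.\tag{7}$$

The difficulty is that the phonons are gapless and the coupling is not small. Nothing obvious prevents other low-lying states of the strongly dressed impurity from contributing to (6).

We first construct the ground state and then derive an inequality that replaces the missing gap. It is used to establish the smoothness of the dispersion, and then to calculate the response. Finally we make the link with the optical absorption and the f-sum rule, and discuss a lithium impurity in a sodium condensate.

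## II. Application of the pull-through formula to the ground state

Let $\Omega$ be the vacuum and $N$ the phonon number. For a Fock-space-valued function $F(q)$ we write $\|F\|_2^2=\int d^3q\,\|F(q)\|^2$. Then $\|a\Phi\|_2=\|N^{1/2}\Phi\|$, and $a$ is a closed operator on $D(N^{1/2})$. We will often use $v^2\le\lambda|q|$ and $\int d^3q\,v^2/\omega_q^2<\infty$.

Three published results are needed.

* **(K1)** [8,16] There are constants $\Sigma_\Lambda$, independent of $P$, such that $H_\Lambda(P)-\Sigma_\Lambda\to H(P)$ in the norm resolvent sense. The limit is self-adjoint and bounded below.
* **(K2)** [16, Sec. 3] The lowest energies of $H_\Lambda-\Sigma_\Lambda+\kappa N$, $\kappa\ge0$, converge as $\kappa\to0$ and then $\Lambda\to\infty$. They and their limit satisfy $E(P-q)-E(P)\ge-|q||P|$, and $E(P)-P^2/2$ is concave. In particular $0\le E(P)-E(0)\le P^2$ and $0\le s(P)\le|P|$.
* **(K3)** [19] For $\kappa>0$ and $\Lambda<\infty$, the essential spectrum starts at the infimum over $j\ge1$ and $q_1,\dots,q_j$ of $E(P-\sum q_i)+\sum\omega_{q_i}+j\kappa$.

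### A. Stable momenta

Suppose that energies $E_n$ as in (K2) converge locally uniformly to $E$, and that $P_n\to P$. Form $s_n$ from $E_n$ as in (4). Then $\limsup s_n(P_n)\le s(P)$.

To see this, fix $t>0$. By concavity, the quotient in (4) for $|q|\le t$ exceeds the quotient at length $t$ in the same direction by at most $t/2$. For $t\le|q|\le1/t$ the quotients converge uniformly. For $|q|\ge1/t$ they are at most $tP_n^2$. Now let $t\to0$.

The case $E_n=E$ shows that $\mathcal M$ is open. Define $h_P=H(P)-E(P)$ and $\varepsilon_P(q)=\omega_q+E(P-q)-E(P)$. On each compact subset of $\mathcal M$ there is a $\gamma>0$ with

$$K_P(q):=h_{P-q}+\varepsilon_P(q)\ge\varepsilon_P(q)\ge\gamma\,\omega_q.\tag{8}$$

Constants $C$ below may depend on this compact set and on the parameters of the model.

### B. The resolvent

Let $R(P,e)=(H(P)-e)^{-1}$ with $d=E(P)-e>0$, and let $\hat n$ be a unit vector. With a cutoff, the inequality $H(P\pm Q\hat n)\ge E(0)$ gives

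$$\pm\hat n\cdot(P-P_f)\le\frac{H(P)-E(0)}{Q}+\frac Q2\qquad(Q>0).$$

A similar use of the energy inequality appears in Ref. [20]. The Neumann series now shows that $R$ is analytic in $P$, with bounds uniform in $\Lambda$ and $\kappa$, and that

$$\|\hat n\cdot\nabla_PR(P,e)\|\le\frac1d\left[\frac1Q+\frac1d\left(\frac{(e-E(0))_+}{Q}+\frac Q2\right)\right].\tag{9}$$

By (K1) and Vitali's theorem, analyticity and (9) persist without cutoff.

For $\Phi\in D(N^{1/2})$ and $e<E(0)$, the standard pull-through formula [21] reads

$$a(q)R(P,e)\Phi=R(P-q,e-\omega_q)\big[a(q)\Phi+v(q)R(P,e)\Phi\big].\tag{10}$$

It passes to $\Lambda=\infty$ by dominated convergence and the closedness of $a$. For $P\in\mathcal M$, (8) allows analytic continuation to all $e<E(P)$.

### C. Positivity

This argument follows the Perron-Frobenius method of Ref. [21]. Call a vector nonnegative if all its momentum space wave functions are. The resolvent preserves this property, by its expansion in $v$ at finite cutoff and by (K1).

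Let $X=R(P,e)\Omega$ with $e<E(0)$. Its vacuum component is positive, and (10) gives

$$a(q)X\ge v(q)\,\langle\Omega,X\rangle\,R(P-q,e-\omega_q)\Omega .$$

By induction on the phonon number, for all $P$ and $e$ simultaneously, $X$ is strictly positive. This has two consequences.

First, $E(P)$ is the bottom of the spectral measure of $\Omega$. Indeed, vectors bounded in modulus by a multiple of $X$ are dense. For these vectors $\langle\Phi,e^{-TH(P)}\Phi\rangle\le C_\Phi\langle\Omega,e^{-TH(P)}\Omega\rangle$.

Second, a ground state is unique and can be chosen nonnegative, with $\langle\Omega,\psi_P\rangle>0$. If $\Phi$ is a real ground state, so is $|\Phi|$, and hence the positive and negative parts $\Phi_\pm$ lie in the ground space. Each nonzero part has $\langle\Omega,\Phi_\pm\rangle=(E(P)-e)\langle X,\Phi_\pm\rangle>0$. This is possible for only one of them. Thus no ground state is orthogonal to $\Omega$, which proves the claim.

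### D. Compactness and existence

We use a variant of the compactness criteria of Refs. [22,23].

**Lemma 1.** *Let $\Phi_n$ be bounded, with $\|a\Phi_n-F_n\|_2\to0$. Suppose that $\|F_n(q)\|\le Cv(q)/\omega_q$ and that the $F_n$ are equicontinuous on compact subsets of $q\ne0$. Then $\Phi_n$ has a convergent subsequence.*

*Proof.* Divide a large annulus into finitely many small cells, and let $\Theta$ project on the span of their indicator functions. We can make $\limsup\|(1-\Theta)a\Phi_n\|_2$ arbitrarily small. The square of this norm is the mean number of phonons outside finitely many modes. The mean total number is bounded. Hence $\Phi_n$ is eventually arbitrarily close to a bounded subset of a finite-dimensional space. ∎

The ground state exists on all of $\mathcal M$, by the scheme of Ref. [16]. Choose $\Lambda_n\to\infty$ and $\kappa_n\downarrow0$ so that $E_n\to E$ on a dense set. By concavity the convergence is locally uniform. For $P\in\mathcal M$ and large $n$, Sec. II A gives $s_n(P)\le c'<c$, so (K3) provides normalized ground states $\psi_n$.

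The pull-through formula gives $a(q)\psi_n=v(q)1_{|q|<\Lambda_n}R_n(P-q,E_n(P)-\omega_q-\kappa_n)\psi_n$. By (8) and (9) for these operators, Lemma 1 applies, and a subsequence converges to a unit vector $\psi$. Since $\kappa_nN\ge0$, (K1) gives

$$\langle\psi,R(P,e)\psi\rangle\ge\lim\,(E_n(P)-e)^{-1}=(E(P)-e)^{-1}.$$

Thus $\psi$ is a ground state. In particular,

$$Z_k=\langle\psi_k,\psi_0\rangle^2\ge\langle\Omega,\psi_k\rangle^2\langle\Omega,\psi_0\rangle^2>0 .$$

## III. An inequality for the dressed annihilation operator

For $P\in\mathcal M$ define

$$A_P(q)=v(q)K_P(q)^{-1},\qquad B_P(q)=a(q)-A_P(q).\tag{11}$$

By (8) and (9), $A_P$ is a bounded map into $L^2(d^3q)$ and is norm continuous in $P$. Apply (10) to $z(h_P+z)^{-1}\Omega$, which tends to $\langle\psi_P,\Omega\rangle\psi_P$ as $z\downarrow0$. This gives $\psi_P\in D(N^{1/2})$ and $B_P\psi_P=0$. Let $\Pi_P$ be the projection on $\psi_P$.

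**Lemma 2.** *The ground state $\psi_P$ is continuous on $\mathcal M$. Uniformly on compact subsets of $\mathcal M$,*

$$\|(1-\Pi_P)\Phi\|\le C\,\|B_P\Phi\|_2\qquad\text{for all }\Phi\in D(N^{1/2}).\tag{12}$$

*Proof.* We first show that only multiples of $\psi_P$ are annihilated by $B_P$. Suppose $B_P\Phi=0$ and put $W=\Phi-z(h_P+z)^{-1}\Phi$. By (10),

$$a(q)W=v(q)(K_P(q)+z)^{-1}W .$$

The vector $X=(h_P+z)^{-1}\Omega$ solves the same equation. Take $z$ so large that $\int d^3q\,v^2/(\gamma\omega_q+z)^2<1$. A solution without vacuum component satisfies $\|W\|\le\|aW\|_2$ and must then vanish. Hence $W$ is a multiple of $X$. But $W$ is orthogonal to $\psi_P$ and $X$ is not. So $W=0$, which means $h_P\Phi=0$.

Now let $P_n\to P$, and let $\Phi_n$ be unit vectors with $\|B_{P_n}\Phi_n\|_2\to0$. Lemma 1, with $F_n=A_P\Phi_n$, gives a convergent subsequence. Its limit is annihilated by $B_P$, so it equals $\psi_P$ up to a phase.

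Taking $\Phi_n=\psi_{P_n}$ proves continuity, since these vectors are nonnegative. If (12) failed, we could take $\Phi_n\perp\psi_{P_n}$, and this is a contradiction. ∎

Thus $B_P^\dagger B_P$ has a gap above the polaron state at every coupling, although $H(P)$ has none.

## IV. Dispersion and effective mass of the polaron

### A. Smoothness

Fix $e<E(0)$ and put $\varrho(P)=(E(P)-e)^{-1}$. The identity

$$\langle\psi_{P'},[R(P',e)-R(P,e)]\psi_P\rangle=[\varrho(P')-\varrho(P)]\,\langle\psi_{P'},\psi_P\rangle$$

and the continuity of $\psi_P$ give $\nabla\varrho=\langle\psi_P,\nabla_PR\,\psi_P\rangle$. Therefore $E$ is $C^1$, and $\nabla E$ inherits any Hölder, Lipschitz or $C^1$ regularity of $\psi_P$.

Let $P$ and $P'=P+k$ lie in a small ball in $\mathcal M$. The ground states have positive overlap, so (12) yields

$$\|\psi_{P'}-\psi_P\|\le C\|B_{P'}\psi_P\|_2=C\|vD\|_2,\qquad D(q)=[K_P(q)^{-1}-K_{P'}(q)^{-1}]\psi_P.\tag{13}$$

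From (8), and from (9) with $Q=1$,

$$\|K_P^{-1}-K_{P'}^{-1}\|\le C\min\{\omega_q^{-1},\ |k|(\omega_q^{-1}+\omega_q^{-2})\}.\tag{14}$$

Splitting the integral at $|q|=|k|$ gives $\|vD\|_2^2\le Ck^2\ln(1/|k|)$. In particular $\psi_P$ and $\nabla E$ are Hölder continuous with exponent $1/2$.

For small $q$, the relation $K_P^{-1}\psi_{P-q}=\psi_{P-q}/\varepsilon_P$ gives

$$D=(K_P^{-1}-K_{P'}^{-1})(\psi_P-\psi_{P-q})+(\varepsilon_P^{-1}-\varepsilon_{P'}^{-1})\psi_{P'-q}+(\varepsilon_P^{-1}-K_{P'}^{-1})(\psi_{P-q}-\psi_{P'-q}).\tag{15}$$

Hölder continuity of $\nabla E$ implies $|\varepsilon_P-\varepsilon_{P'}|\le C|k||q|^{1/2}$. The first two terms of (15) are thus bounded by $C|k||q|^{-3/2}$.

For fixed $k$, let $L(\rho)$ be the supremum of $\|\psi_{P'}-\psi_P\|/|k|$ over the concentric ball of radius $\rho$. Using (15) for $|q|\le t$ and (14) for $|q|>t$, we obtain

$$L(\rho)^2\le C\ln(1/t)+Ct^2L(\rho+t)^2 .$$

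Iterate this with $t_j=2^{-j}t_0$, where $t_0$ is small and $Ct_0^2\le1/2$. Since $L\le2/|k|$ is finite, the result is $L(\rho)^2\le C\sum_j2^{-j}\ln(1/t_j)$. This bound does not depend on $k$, so $\psi_P$ and $\nabla E$ are locally Lipschitz. Inserting this in (15), and keeping (14) for the remaining $q$, gives

$$\|D(q)\|\le C|k|/\omega_q\qquad\text{for all }q\neq0.\tag{16}$$

Finally, let $P_n\to P$, $k_n\to0$ and $k_n/|k_n|\to\hat n$. Put $\Phi_n=(\psi_{P_n+k_n}-\psi_{P_n})/|k_n|$, which is bounded. By (16) and dominated convergence,

$$B_{P_n+k_n}\Phi_n=-vD/|k_n|\ \longrightarrow\ v\,(\hat n\cdot\nabla_PK_P^{-1})\psi_P\quad\text{in }L^2 .$$

The sequence $B_P\Phi_n$ has the same limit. Also $\langle\psi_{P_n},\Phi_n\rangle=-|k_n|\|\Phi_n\|^2/2\to0$. By (12), $\Phi_n$ converges, and its limit depends only on $P$ and, linearly, on $\hat n$. Hence $\psi_P$ is $C^1$ and $E$ is $C^2$ on $\mathcal M$. It follows that $1-Z_k=O(k^2)$, which completes part (ii).

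### B. The recoil energy

The following estimate is an energy version of the mass bounds of Refs. [24,25]. Let $|u|<c$. The operator $H_\Lambda(P)-u\cdot P+u^2/2$ has the form (1), with momentum $P-u$ and dispersion $\omega_q-u\cdot q$. Feynman's formula [5] expresses its vacuum amplitude at imaginary time $T$ as the Brownian average of

$$\exp\Big[i(P-u)\cdot x_T+\int_{0<t'<t<T}dt\,dt'\int_{|q|<\Lambda}d^3q\;v^2e^{-(\omega_q-u\cdot q)(t-t')-iq\cdot(x_t-x_{t'})}\Big].$$

Symmetrize in $q$ and use $\cos\le1$. The real part of the exponent then exceeds its value at $u=0$ by at most

$$T\int d^3q\,\frac{v^2\,(u\cdot q)^2}{\omega_q\,[\omega_q^2-(u\cdot q)^2]}\le\frac{TMu^2}{2(1-u^2/c^2)}.$$

Here $M=\frac23\int d^3q\,v^2q^2/\omega_q^3$, which evaluates to the constant in (5).

We compare with the amplitude at $P=u=0$, let $\Lambda\to\infty$, and then let $T\to\infty$. By Sec. II C, for every $P$,

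$$E(P)-E(0)\ge u\cdot P-\frac{u^2}{2}\Big(1+\frac{M}{1-u^2/c^2}\Big).\tag{17}$$

A small $u$ parallel to $P$ shows that $\Delta_P>0$ for $P\ne0$. The choice $u=P/(1+M)$ with $P\to0$ gives the upper bound in (5). The lower bound follows from the concavity in (K2). This proves part (i).

## V. The Bragg response above the recoil line

Let $k\ne0$ range over a compact subset of $\mathcal M$. The part of $S$ above the line, shifted by $\Delta_k$, is the spectral measure $\mu_k$ of $h_k$ in the vector

$$\varphi=(1-\Pi_k)\psi_0=\psi_0-\sqrt{Z_k}\,\psi_k .$$

### A. The soft phonons in $\varphi$

From Sec. IV A and the identity $a\varphi=B_k\psi_0+A_k\varphi$,

$$\|\varphi\|\le C|k|,\qquad\|a(q)\varphi\|\le C|k|\,v(q)/\omega_q.\tag{18}$$

For $k$ outside a neighborhood of the origin these bounds are immediate from (8).

For small $q$ write $K_P^{-1}\psi_P=\psi_P/\varepsilon_P+r_P$. The remainder

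$$r_P=(K_P^{-1}-\varepsilon_P^{-1})(\psi_P-\psi_{P-q})$$

is bounded, because $\psi_P$ is Lipschitz. Since $a\psi_P=vK_P^{-1}\psi_P$, we find

$$\frac{a(q)\varphi}{v(q)}=\sqrt{Z_k}\Big(\frac1{\varepsilon_0}-\frac1{\varepsilon_k}\Big)\psi_k+\frac{\varphi}{\varepsilon_0}+r,\qquad r=r_0-\sqrt{Z_k}\,r_k.\tag{19}$$

We claim that, as $q\to0$ and uniformly in $k$,

$$\varepsilon_k-\varepsilon_0=-q\cdot\nabla E(k)+o(|k||q|),\qquad\|r\|=o(|k|/|q|).\tag{20}$$

The first relation follows from $E\in C^2$ and $\nabla E(0)=0$. The second is clear for $|k|\ge|q|^{1/2}$, since $r$ is bounded.

For $|k|<|q|^{1/2}$, apply (9) with $Q=|q|^{1/2}$ along the segment from $0$ to $k$. On this segment $E(P)-E(0)\le|q|$ and $|\nabla E(P)|\le|q|^{1/2}$. This improves (14) to $\|K_0^{-1}-K_k^{-1}\|\le C|k||q|^{-3/2}$. Now write

$$r_0-r_k=\big[K_0^{-1}-K_k^{-1}-\varepsilon_0^{-1}+\varepsilon_k^{-1}\big](\psi_0-\psi_{-q})+(K_k^{-1}-\varepsilon_k^{-1})\big[\psi_0-\psi_{-q}-\psi_k+\psi_{k-q}\big].$$

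The first term is $O(|k||q|^{-1/2})$. In the second term the last bracket is $o(|k|)$, because $\psi_P$ is $C^1$. Finally, $(1-\sqrt{Z_k})r_k=O(k^2)$. This proves (20).

### B. Selecting the low energies

For small $z>0$ define

$$T=z(h_k+z)^{-1},\qquad\theta(q)=z(K_k(q)+z)^{-1},\qquad y_j=T^j\varphi .$$

The vectors $y_j$ are orthogonal to $\psi_k$, and their norms decrease with $j$. From (10),

$$aT\Phi=\theta\,a\Phi+v(K_k+z)^{-1}T\Phi,\qquad B_kT\Phi=\theta\,a\Phi-v\,\theta K_k^{-1}T\Phi.\tag{21}$$

Put

$$\ell^2=\int d^3q\,\frac{v^2z^2}{\omega_q^2(\omega_q+z)^2}=O\big(z^2\ln(1/z)\big).$$

Equations (12), (18) and (21) give $\|y_1\|\le C|k|\ell$. Applying (21) once more gives

$$B_ky_2=\theta^2a\varphi+v\,\theta(K_k+z)^{-1}y_1-v\,\theta K_k^{-1}y_2 .$$

Consequently

$$\|B_ky_2-\theta^2a\varphi\|_2\le C|k|\ell^2=o(|k|z).\tag{22}$$

To obtain uniformity in $k$, we work with sequences $k_n\to k_*\in\mathcal M$, allowing $k_*=0$. By Sec. IV A we can pass to a subsequence along which $\nabla E(k_n)/|k_n|\to w$ and $\varphi_n/|k_n|\to\Xi$, where $\Xi\perp\psi_*:=\psi_{k_*}$. Put

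$$u=\nabla E(k_*),\qquad\hat\varepsilon(p)=c|p|-u\cdot p .$$

Let $z_n\to0$ be any sequence, and set $q=z_np$ with $p\neq0$ fixed. Then

$$\theta\psi_{k_n}\to\frac{\psi_*}{1+\hat\varepsilon(p)},$$

because $\psi_{k_n-q}$ is an eigenvector of $\theta$ and tends to $\psi_*$. On the other hand, for every $\zeta>0$,

$$\limsup\|\theta\varphi_n\|/|k_n|\le\|\zeta(h_{k_*}+\zeta)^{-1}\Xi\| ,$$

and the right side tends to zero with $\zeta$. So only the first term of (19) survives.

Define $Y_n=y_2/(|k_n|z_n)$ and $f_n(q)=z_n^{-3/2}g(q/z_n)$, with

$$g(p)=-\sqrt{Z_{k_*}\lambda|p|}\;\frac{w\cdot p}{c|p|\,\hat\varepsilon(p)\,[1+\hat\varepsilon(p)]^2}.$$

By (19) and (20), $z_n^{1/2}\theta^2a(z_np)\varphi_n/|k_n|\to g(p)\psi_*$. By (18), this expression is dominated by $C|p|^{-1/2}(1+|p|)^{-2}$, which is square integrable. Together with (22), this shows that $\|B_{k_n}Y_n-f_n\psi_*\|_2\to0$. Inequality (12) implies that $Y_n$ is bounded, and therefore

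$$aY_n=f_n\psi_*+A_{k_*}Y_n+o(1)\quad\text{in }L^2.\tag{23}$$

### C. Only one phonon is excited

We now show that

$$\|Y_n\|\to\|g\|.\tag{24}$$

The functions $f_n$ concentrate on $|q|\le\sqrt{z_n}$, and the integral of $v^2/\omega_q^2$ over this region tends to zero. Hence $\int d^3q\,|f_n|v/\omega_q\to0$. It follows that $\|a^\dagger(f_n)\psi_*\|\to\|g\|$. By (23) it also follows that $\langle a^\dagger(f_n)\psi_*,Y_n\rangle\to\|g\|^2$. Thus $\liminf\|Y_n\|\ge\|g\|$.

For the upper bound, let $Q_n$ project on the states with no phonon in $|q|\le\sqrt{z_n}$. The number of such phonons is at least $1-Q_n$, so

$$\|Y_n\|^2\le\|Q_nY_n\|^2+\int_{|q|\le\sqrt{z_n}}d^3q\,\|a(q)Y_n\|^2=\|Q_nY_n\|^2+\|g\|^2+o(1).$$

It remains to show that $Q_nY_n\to0$.

Since $f_n$ tends weakly to zero, (23) shows that any weak limit point of $Y_n$ is annihilated by $B_{k_*}$. It is also orthogonal to $\psi_*$, so it vanishes by (12). As $Q_n\to1$ strongly, $Q_nY_n$ tends weakly to zero. Furthermore,

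$$a(q)Q_nY_n=1_{|q|>\sqrt{z_n}}\,Q_n\,a(q)Y_n=Q_nA_{k_*}(q)Y_n+o(1)\quad\text{in }L^2 .$$

By Lemma 1 the sequence $Q_nY_n$ is relatively compact. It therefore tends to zero in norm, which proves (24).

The two bounds also give $Y_n-a^\dagger(f_n)\psi_*\to0$. At any coupling, the state excited just above the line is the polaron together with one soft phonon.

### D. The spectral weight

Let $\eta=|u|/c<1$. If $u\ne0$, then $w$ is parallel to $u$. We have

$$G:=Z_{k_*}\lambda\int_{\hat\varepsilon(p)\le1}d^3p\,\frac{|p|\,(w\cdot p)^2}{c^2p^2\,\hat\varepsilon(p)^2}=\frac{\pi Z_{k_*}\lambda w^2}{c^6}\int_{-1}^1\frac{x^2\,dx}{(1-\eta x)^4}.\tag{25}$$

The last integral equals $\frac23(1+3\eta^2)/(1-\eta^2)^3$, and $2\pi\lambda/(3c^4)=\Gamma_0$. Hence $G=\lim Z_{k_n}\Gamma(\eta_{k_n})/k_n^2$. By homogeneity,

$$\|g\|^2=\int_0^\infty\frac{2Gx\,dx}{(1+x)^4}=\frac G3 .$$

Let $\delta_n\to0$, and define the rescaled measures $\nu_n([0,x])=\mu_{k_n}([0,\delta_nx])/(k_n^2\delta_n^2)$. Recall that $\|y_2\|^2=\int z^4(x+z)^{-4}d\mu_k(x)$. With $z_n=t\delta_n$, equation (24) therefore states that

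$$\int\frac{d\nu_n(x)}{(x+t)^4}\to\frac{G}{3t^2}=\int_0^\infty\frac{2Gx\,dx}{(x+t)^4}\qquad\text{for every }t>0 .$$

The measures $(1+x)^{-4}d\nu_n$ are bounded on $[0,\infty]$. A weak limit point has no mass at infinity, as is seen by taking $t\to\infty$. By the uniqueness of the Stieltjes transform, it equals $2Gx(1+x)^{-4}dx$. Hence $\nu_n([0,1])\to G$.

Every sequence $(k_n,\delta_n)$ has a subsequence of the kind considered here. This proves (6), including its uniformity, and completes the proof of the theorem. ∎

## VI. Link with the optical absorption and the sum rule

For $k\to0$ we have $\Delta_k\simeq k^2/2m^*$, $Z_k\to1$ and $\eta_k\simeq|k|/(m^*c)$. Because (6) is uniform, no relation between $k$ and $\delta$ is required. When both are small,

$$S(k,\omega)\simeq\delta(\omega-\Delta_k)+\frac{\alpha\,k^2\,(\omega-\Delta_k)_+}{12\sqrt2\,\pi\,m_r^2\,c^6\,m^{*2}},\tag{26}$$

where the second term is meant in the integrated sense of (6). All corrections of higher order in $\alpha$ are contained in $m^*$.

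The optical conductivity for unit charge is $\mathrm{Re}\,\sigma(\omega)=\pi\omega\lim_{k\to0}S(k,\omega)/k^2$. For $\omega>0$ the limit exists, because $\mu_k/k^2$ converges weakly to the spectral measure of $h_0$ in the vector $\hat n\cdot\nabla_P\psi_P|_{P=0}$. Equation (6) then gives

$$\int_{0^+}^{\delta}\mathrm{Re}\,\sigma(\omega)\,d\omega=\frac{2\pi\Gamma_0}{3(m^*c)^2}\,\delta^3\,[1+o(1)].\tag{27}$$

This is an $\omega^2$ law with an exact coefficient.

The line contributes $Z_k\Delta_k\simeq k^2/2m^*$ to the first frequency moment. This is the fraction $1/m^*$ of the f-sum $k^2/2$, in agreement with the ground state sum rule of Ref. [26]. The delta peak of Ref. [9] is thus correctly placed only in the optical limit. At finite $k$ the line lies at the recoil energy.

## VII. Results and discussion

The position and weight of the line can be measured as functions of $k$, and the slope of the position gives $\eta_k$. Equation (6) then predicts the adjacent continuum without adjustable parameters. The factor $(1-\eta^2)^{-3}$ shows how its slope, relative to $Z_k$, grows as the polaron approaches the speed of sound.

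At lowest order in $\alpha$, (27) agrees with the $k\to0$ limit of the single-impurity case of Ref. [10]. At fixed $0<|k|<c$ that formula has $\omega^{-4}$ in place of two small energy denominators. It consequently gives a weight of order $\delta^6$, whereas the correct order is $\delta^2$.

The proof also applies to radio-frequency injection at a fixed momentum $P\in\mathcal M$, where the initial vector is $\Omega$. In that case $\varphi=(1-\Pi_P)\Omega$ and

$$a\varphi/v=-\langle\psi_P,\Omega\rangle\,(\psi_P/\varepsilon_P+r_P).$$

Sections V B to V D go through with the factor $|k|$ replaced by $1$. The weight within $\delta$ above the polaron line is

$$\langle\Omega,\psi_P\rangle^2\;\Gamma_0\,\frac{3+\eta_P^2}{(1-\eta_P^2)^3}\;\delta^2\,[1+o(1)].\tag{28}$$

This is the form expected from a coherent phonon cloud [12]. Here it holds for a mobile impurity, with the exact residue and velocity.

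For lithium in sodium we take $m_B=3.8221$ and $\xi=1$, as in Ref. [9]. The closed formulas give $c\approx0.185$, $\Gamma_0\approx12.7\,\alpha$ and $M\approx21\,\alpha$. Part (i) of the theorem applies at every nonzero momentum exchange, including the values $k\ge1$ studied in Ref. [9]. Parts (ii) and (iii) hold on all of $\mathcal M$, which contains at least $|k|<c$. Whether a given larger $k$ belongs to $\mathcal M$ depends on the dispersion at that coupling.

The theorem concerns the Fröhlich Hamiltonian at zero temperature. It determines integrated weights and does not assert a pointwise spectral density or a rate of convergence. It makes no statement about the relaxed excited state and Franck-Condon features at high frequency.

## VIII. Conclusions

We have obtained the exact edge of the Bragg spectrum of the BEC-impurity polaron for every coupling strength and mass ratio, without an ultraviolet cutoff. The zero-frequency peak of the memory function approximation is absent at finite momentum exchange. For a subsonic recoil, the spectrum begins with a sharp line at the recoil energy, and the weight above the line follows the law (6). The same derivation gives the long-wavelength response, the low-frequency optical absorption and the edge of the injection spectrum. These results rest on the inequality (12), and they provide tests for approximate theories and numerical calculations at all couplings.

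## References

[1] N. B. Jørgensen *et al.*, Phys. Rev. Lett. **117**, 055302 (2016).

[2] M.-G. Hu *et al.*, Phys. Rev. Lett. **117**, 055301 (2016).

[3] S. Kim, Y. Kim, S. Jang and J. W. Park, arXiv:2610.07944.

[4] F. Grusdt, N. Mostaan, E. Demler and L. A. Peña Ardila, arXiv:2410.09413.

[5] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[6] J. Devreese, J. De Sitter and M. Goovaerts, Phys. Rev. B **5**, 2367 (1972).

[7] F. M. Peeters and J. T. Devreese, Phys. Rev. B **28**, 6051 (1983).

[8] J. Lampart, J. Math. Phys. **61**, 101902 (2020); arXiv:1909.02430.

[9] W. Casteels, J. Tempere and J. T. Devreese, Phys. Rev. A **83**, 033631 (2011); arXiv:1103.1314.

[10] W. Casteels, J. Tempere and J. T. Devreese, arXiv:1109.1122.

[11] W. Casteels, J. Tempere and J. T. Devreese, arXiv:1203.4420.

[12] A. Shashi, F. Grusdt, D. A. Abanin and E. Demler, Phys. Rev. A **89**, 053617 (2014).

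[13] F. Bloch and A. Nordsieck, Phys. Rev. **52**, 54 (1937).

[14] F. E. Low, Phys. Rev. **110**, 974 (1958).

[15] L. Berezhiani, B. Elder and J. Khoury, arXiv:1905.09297.

[16] B. Hinrichs and J. Lampart, arXiv:2311.05361.

[17] A. Abdesselam and D. Hasler, arXiv:1008.4628.

[18] W. Dybalski and A. Pizzo, arXiv:1302.5012.

[19] J. S. Møller, Ann. Henri Poincaré **6**, 1091 (2005), Theorem 1.2.

[20] D. Hasler and O. Siebert, arXiv:2007.01250.

[21] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973).

[22] C. Gérard, Ann. Henri Poincaré **1**, 443 (2000).

[23] M. Griesemer, E. H. Lieb and M. Loss, Invent. Math. **145**, 557 (2001).

[24] H. Spohn, Ann. Phys. (N.Y.) **175**, 278 (1987).

[25] V. Betz and H. Spohn, arXiv:math/0308193.

[26] J. T. Devreese, L. F. Lemmens and J. Van Royen, Phys. Rev. B **15**, 1212 (1977).
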